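\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1in,vmargin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\YM}{\mathcal{YM}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{\mathrm{ref}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the parabolic gap theorem]{A short proof of the parabolic gap theorem on the 4-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dayaprema and Waldron proved that, on an $\SU(r)$-bundle of charge $\kappa$ over $S^4$, Yang-Mills flow retracts the connections of energy below $4\pi^2(|\kappa|+2)$ onto the instantons. We give a short proof by direct estimates. A conformal change of metric in the Weitzenb\"ock formula bounds a critical norm of the self-dual curvature by the gradient of the energy, for every connection below the threshold. As a result, no blowup analysis, compactness theorem, or \L ojasiewicz-Simon inequality is needed. The proof covers all compact structure groups and all Sobolev classes $H^k$, $k\geq 2$.
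\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On an $\SU(r)$-bundle $E$ over the round 4-sphere, the \emph{Yang-Mills energy}
$$\YM(A)=\frac12\int_{S^4}|F_A|^2\,dV$$
is at least $4\pi^2|\kappa(E)|$, where $\kappa(E)$ is the second Chern number. The connections attaining this bound are the \emph{instantons}. A \emph{gap theorem} excludes other critical points near the minimum. Such theorems go back to Bourguignon and Lawson \cite{BL} and Min-Oo \cite{MinOo}; Gursky, Kelleher, and Streets \cite{GKS} showed that there are no other critical points below the level $4\pi^2(|\kappa(E)|+2)$.

Dayaprema and Waldron \cite{DW} strengthened this to a statement about arbitrary connections, using the \emph{Yang-Mills flow}
\begin{equation}\label{ymf}
\frac{\p A}{\p t}=-D_A^*F_A.
\end{equation}
Our purpose is to give a simpler proof of their result.

\subsection{The parabolic gap on the 4-sphere}

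\begin{thm}[{Dayaprema-Waldron \cite[Theorem 1.1]{DW}}]\label{thm:main}
Let $E\to S^4$ be an $\SU(r)$-bundle, and let $\calN$ be the set of smooth connections on $E$ with
\begin{equation}\label{threshold}
\YM(A)<4\pi^2\left(|\kappa(E)|+2\right).
\end{equation}
The solution of \eqref{ymf} starting at any point of $\calN$ exists for all time and converges in $C^\infty$ to an instanton on $E$. The resulting map $\calN\times[0,\infty]\to\calN$ is a deformation retraction onto the space of instantons, and it descends to the quotient by the gauge group.
\end{thm}

We also prove the detailed version \cite[Theorem 3.7]{DW}, which allows any compact structure group and $H^k$ initial data and asserts exponential convergence; see Theorem \ref{thm:general} and Remark \ref{rmk:threshold}. The higher-dimensional theorems of \cite{DW} are separate results and are not treated here.

The proof in \cite{DW} bounds the self-dual curvature $F^+$ by contradiction. A blowup sequence is selected, Uhlenbeck's compactness and removable singularity theorems produce a bubble, and \cite{GKS} rules it out. A second Uhlenbeck limit shows that $F^+$ tends to zero, an estimate originating in \cite{W1} then bounds the full curvature, and continuity at $t=\infty$ is deduced from a \L ojasiewicz-Simon inequality. The recent extension to ALE spaces \cite{DW2} also bounds $F^+$ by contradiction. The earlier results in charge zero \cite{GKS,OT1} rest on bubbling analysis, as does Waldron's general long-time existence theorem \cite{W2}, which we do not use.

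\subsection{A gap inequality for arbitrary connections}

Orient $S^4$ so that $\kappa(E)\geq0$. Then \eqref{threshold} says that $b\|F_A^+\|_2<4\pi$, where $b=\sqrt2$ is the norm of the Lie bracket of $\mathfrak{su}(r)$; see \S\ref{ss:conventions}. Our proof rests on the following inequality, which does not involve the flow and holds for any compact structure group.

\begin{thm}\label{thm:inequality}
For each $\theta\in(0,1)$ there exist $C>0$ and exponents $1<p<2<q$, with $\frac1p+\frac1q=1$, such that every smooth connection over $S^4$ with $b\|F_A^+\|_2\leq4\pi\theta$ satisfies
\begin{equation}\label{inequality}
\|F_A^+\|_{2p}^q\leq C\,\|F_A^+\|_2^{q-2}\,\|D_A^*F_A\|_2^2 .
\end{equation}
\end{thm}

The case $D_A^*F_A=0$ is the Gursky-Kelleher-Streets theorem on $S^4$. Along the flow, the energy identity bounds the time integral of the right-hand side, and Gronwall's inequality then gives exponential decay of $F^+$. This replaces both compactness arguments. The estimates are locally uniform in the initial connection, so the limit map is continuous simply because it is a locally uniform limit of continuous maps.

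To prove \eqref{inequality}, we integrate the Weitzenb\"ock formula in a metric rescaled by a function of $|F^+|$. Rescaling by the norm of a harmonic form is Seaman's method \cite{Seaman} for the improved Kato inequality, which is combined with the Yamabe constant in \cite{GKS}. Related arguments for spinors are due to Hijazi \cite{Hijazi} and Frank and Loss \cite{FL}. Our contribution is to truncate the conformal factor and perturb its exponent, so that the method applies to any connection and controls a norm stronger than $L^2$. The passage from $F^+$ to the full curvature follows Waldron \cite{W1,W2}, and the appendix uses an idea of R\aa de \cite{Rade}; both are proved here. The results that we quote are standard and are stated in \S\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bundles and norms}\label{ss:conventions}

Let $g$ be the metric of the unit sphere $S^4$. Let $E\to S^4$ be a Euclidean or Hermitian vector bundle with compact structure group $G$. As in \cite{DW}, we put $|X|^2=-\Tr X^2$ on the Lie algebra $\gothg$, and wedge products of orthonormal covectors have unit length. Define
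$$b=\max\left\{|[X,Y]| : X,Y\in\gothg,\ |X|,|Y|\leq1\right\},\qquad \gamma=\frac{4b}{\sqrt6}.$$
If $X,Y\in\mathfrak{su}(r)$ and $X$ is diagonal, then
$$|[X,Y]|^2=\sum_{i,j}|X_{ii}-X_{jj}|^2|Y_{ij}|^2\leq2|X|^2|Y|^2,$$
with equality for orthogonal elements of $\mathfrak{su}(2)$. Thus $b=\sqrt2$ for $\SU(r)$, $r\geq2$. For this group, the Chern-Weil formula reads $\YM(A)=4\pi^2\kappa(E)+\|F_A^+\|_2^2$. When $\kappa(E)\geq0$, the instantons are therefore the solutions of $F_A^+=0$, and \eqref{threshold} is equivalent to $b\|F_A^+\|_2<4\pi$.

We write $F=F_A$ and $D=D_A$. The Bianchi identity gives
\begin{equation}\label{bianchi}
D^*F=2D^*F^+,\qquad |DF^+|=|D^*F^+|=\tfrac12|D^*F|.
\end{equation}
Sobolev norms are defined by a fixed smooth connection $A_\rf$, and we write $A=A_\rf+a$. The symbol $\#$ denotes a fixed bilinear bundle map.

\subsection{Sobolev and heat kernel inequalities}

The sharp Sobolev inequality of Aubin and Talenti \cite{Aubin,Talenti}, transferred to $S^4$ by stereographic projection, is
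\begin{equation}\label{sobolev}
\sigma\|v\|_4^2\leq\int\left(2|\nabla v|^2+4v^2\right),\qquad \sigma=4\operatorname{Vol}(S^4)^{1/2}=\frac{16\pi}{\sqrt6}.
\end{equation}
Note that $\gamma/\sigma=b/(4\pi)$. We also use the boundedness of multiplication $H^{s_1}\times H^{s_2}\to H^s$ for $s_1,s_2\geq s\geq0$ and $s_1+s_2-s>2$.

Let $\Delta=\operatorname{div}\nabla$ on functions. The kernel $h_t(x,y)$ of $e^{t\Delta}$ is positive, has unit mass, and satisfies
\begin{equation}\label{kernel}
h_t(x,y)\leq C\left(\min\{t,1\}+d(x,y)^2\right)^{-2},
\end{equation}
a weak form of the Gaussian upper bound \cite{LY}. Interpolating between $L^1$ and $L^\infty$ gives
\begin{equation}\label{kernelnorms}
\|h_t(x,\cdot)\|_{4/3}\leq C(1+t^{-1/2}),\qquad\|h_t(x,\cdot)\|_2\leq C(1+t^{-1}).
\end{equation}

\subsection{The Weitzenb\"ock formula}

Let $\Delta_A=DD^*+D^*D$. For a conformally flat metric with scalar curvature $R$, the Weitzenb\"ock formula (see \cite{BL,GKS}) gives, in an orthonormal frame,
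$$\langle\Delta_AF^+,F^+\rangle=\langle\nabla_A^*\nabla_AF^+,F^+\rangle+\frac R3|F^+|^2-\sum_{i,j,k}\langle[F^+_{ik},F^+_{kj}],F^+_{ij}\rangle .$$
Write $F^+=X(e^{12}+e^{34})+Y(e^{13}+e^{42})+Z(e^{14}+e^{23})$. Only the 24 triples of distinct indices contribute to the sum, each by $\pm\langle[X,Y],Z\rangle$. Since $|X||Y||Z|\leq(|F^+|^2/6)^{3/2}$, we get
\begin{equation}\label{weitz}
\langle\Delta_AF^+,F^+\rangle\geq\langle\nabla_A^*\nabla_AF^+,F^+\rangle+\left(\frac R3-\gamma|F^+|\right)|F^+|^2 .
\end{equation}
The same holds for $F^-$.

\subsection{Yang-Mills flow}

Smooth initial data admit a smooth short-time solution of \eqref{ymf}, by the Donaldson-DeTurck trick (see \cite[\S6.3]{DK} or \cite[\S1]{W1}). Along a smooth solution, we have
\begin{equation}\label{energy}
\frac{d}{dt}\|F^+\|_2^2=\frac{d}{dt}\YM(A)=-\|D^*F\|_2^2
\end{equation}
and $\p_tF^\pm=-\Delta_AF^\pm$. By \eqref{weitz} with $R=12$ and Kato's inequality, each of the functions $w=|F^\pm|$ satisfies
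\begin{equation}\label{subsolution}
\p_tw\leq\Delta w-4w+\gamma w^2
\end{equation}
in the weak sense. Finally, we need the Bernstein estimates \cite[Theorem 2.2]{Weinkove}: if $|F|\leq\Lambda$ on $S^4\times[0,T)$ and $\tau>0$, then
\begin{equation}\label{bernstein}
|\nabla_A^jF|\leq C(j,\Lambda,\tau)\quad\text{on }S^4\times[\tau,T).
\end{equation}

\section{Deformation to instantons}

\subsection{Proof of the gap inequality}

\begin{lemma}\label{lemma:weighted}
Let $A$ be a smooth connection and $w=|F^+|$. For every positive Lipschitz function $u$ on $S^4$,
\begin{equation}\label{weighted}
\int\left(2\langle\nabla u,\nabla(u^{-3}w^2)\rangle+4u^{-2}w^2\right)\leq\gamma\int u^{-2}w^3+\frac12\int u^{-2}|D^*F|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Approximating $u$ uniformly and in $H^1$, we may assume that it is smooth. The forms $F^+$ and $DF^+$ are unchanged when $g$ is replaced by $\hat g=u^2g$. Integrating \eqref{weitz} for $\hat g$ and discarding the gradient term, we obtain
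$$\int\Big(\frac{\hat R}3-\gamma|F^+|_{\hat g}\Big)|F^+|_{\hat g}^2\,dV_{\hat g}\leq2\int|DF^+|_{\hat g}^2\,dV_{\hat g}.$$
Here
$$\hat R=u^{-3}(12u-6\Delta u),\quad|F^+|_{\hat g}=u^{-2}w,\quad|DF^+|_{\hat g}=\tfrac12u^{-3}|D^*F|,\quad dV_{\hat g}=u^4\,dV,$$
where the third identity uses \eqref{bianchi}. Substitute these, and integrate the term containing $\Delta u$ by parts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inequality}]
Let $w=|F^+|$, which we may assume is not identically zero. The hypothesis says that $\gamma\|w\|_2\leq\theta\sigma$. Choose $q>2$ so large that
$$\mu:=1-\frac4{q^2}>\sqrt\theta,$$
and let $p=q/(q-1)$. Constants in this proof depend only on $\theta$. For $\lambda>0$, put
$$m=\max\{w,\lambda\},\qquad u=m^{1-p/2},\qquad v=m^{p/2}-\lambda^{p/2}.$$
On $\{w>\lambda\}$, we have $u^{-2}w^2=w^p\geq v^2$ and
$$\langle\nabla u,\nabla(u^{-3}w^2)\rangle=\left(1-\frac p2\right)\left(\frac{3p}2-1\right)w^{p-2}|\nabla w|^2=\mu|\nabla v|^2 .$$
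On $\{w\leq\lambda\}$, each of $v$, $\nabla v$, and $\nabla u$ vanishes almost everywhere. By \eqref{sobolev}, the left side of \eqref{weighted} is therefore at least $\mu\sigma\|v\|_4^2$.

For the right side, define $N>1$ by $(1-N^{-p/2})^2=\mu$, so that $w^p\leq v^2/\mu$ wherever $w\geq N\lambda$. Treating this set and its complement separately, we find
\begin{equation}\label{split}
u^{-2}w^3\leq\mu^{-1}wv^2+(N\lambda)^{p-1}w^2,\qquad w^p\leq\mu^{-1}v^2+(N\lambda)^{p-1}w .
\end{equation}
We also have $u^{-2}\leq\lambda^{p-2}$ and $\gamma\int wv^2\leq\theta\sigma\|v\|_4^2$. Hence \eqref{weighted} and the first inequality in \eqref{split} give
$$\left(\mu-\frac\theta\mu\right)\sigma\|v\|_4^2\leq\theta\sigma(N\lambda)^{p-1}\|w\|_2+\frac12\lambda^{p-2}\|D^*F\|_2^2 .$$
The coefficient on the left is positive. Taking $L^2$ norms in the second inequality in \eqref{split}, we conclude that
$$\|w\|_{2p}^p\leq C\left(\lambda^{p-1}\|w\|_2+\lambda^{p-2}\|D^*F\|_2^2\right)\qquad\text{for all }\lambda>0 .$$
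Letting $\lambda\to0$ shows that $D^*F\not\equiv0$. Now take $\lambda=\|D^*F\|_2^2/\|w\|_2$ and raise both sides to the power $1/(p-1)$.
\end{proof}

\subsection{Estimates along the flow}\label{ss:estimates}

In this subsection, $A(t)$ is a smooth solution of \eqref{ymf} on $[0,T)$, with $T\leq\infty$, such that
$$b\|F^+(0)\|_2\leq4\pi\theta,\qquad\|F(0)\|_\infty\leq K,$$
for some $\theta\in(0,1)$. Constants may depend on $\theta$, $K$, and $E$, but not on $T$. By \eqref{energy}, the first assumption persists in time, and $\|F(t)\|_2\leq C$.

\begin{lemma}\label{lemma:decay}
We have $\|F^+(t)\|_\infty\leq Ce^{-4t}$.
\end{lemma}

\begin{proof}
Let $w=|F^+|$. Theorem \ref{thm:inequality} and \eqref{energy} give
\begin{equation}\label{critical}
\int_0^T\|w\|_{2p}^q\,dt\leq C\int_0^T\|D^*F\|_2^2\,dt\leq C .
\end{equation}
We use this bound as in the classical Prodi-Serrin regularity criterion. Put $f=w^4$. Testing \eqref{subsolution} with $w^7$ and applying H\"older's inequality yields
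$$\frac18\frac{d}{dt}\|f\|_2^2+\frac7{16}\|\nabla f\|_2^2+4\|f\|_2^2\leq\gamma\int wf^2\leq\gamma\|w\|_{2p}\|f\|_2^{2/q}\|f\|_4^{2/p}.$$
By Young's inequality and \eqref{sobolev}, the right side is at most $\frac7{16}\|\nabla f\|_2^2+\|f\|_2^2+C\|w\|_{2p}^q\|f\|_2^2$. Thus
$$\frac18\frac{d}{dt}\|w\|_8^8\leq\left(C\|w\|_{2p}^q-3\right)\|w\|_8^8,$$
and Gronwall's inequality with \eqref{critical} gives $\|w(t)\|_8\leq Ce^{-3t}$. Finally, Duhamel's formula for \eqref{subsolution}, together with \eqref{kernelnorms}, gives
\[
\|w(t)\|_\infty\leq Ke^{-4t}+C\int_0^te^{-4(t-s)}\left(1+(t-s)^{-1/2}\right)\|w(s)\|_8^2\,ds\leq Ce^{-4t}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:bounded}
We have $\|F(t)\|_\infty\leq C$.
\end{lemma}

\begin{proof}
We first show, following \cite{W1,W2}, that the energy does not concentrate. The stress-energy tensor
$$S_{ij}=\sum_k\langle F_{ik},F_{jk}\rangle-\tfrac12|F|^2g_{ij}$$
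is quadratic in $F$ and vanishes when $F$ is self-dual or anti-self-dual, so $|S|\leq C|F^+||F^-|$. The Bianchi identity gives $\nabla^iS_{ij}=-\sum_k\langle(D^*F)_k,F_{jk}\rangle$. For a smooth function $\varphi\geq0$, two integrations by parts therefore yield
\begin{equation}\label{local}
\frac12\frac{d}{dt}\int\varphi|F|^2=-\int\varphi|D^*F|^2+\int S_{ij}\nabla^i\nabla^j\varphi\leq C\|\nabla^2\varphi\|_2\|F^+\|_\infty\|F^-\|_2 .
\end{equation}
Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. For $x\in S^4$ and $0<\eps<1/e$, take $\varphi=\chi\left(\log d(x,\cdot)/\log\eps\right)$. This function equals $1$ on $B_\eps(x)$, vanishes outside $B_{\sqrt\eps}(x)$, and satisfies $|\nabla^2\varphi|\leq Cd(x,\cdot)^{-2}|\log\eps|^{-1}$. Hence $\|\nabla^2\varphi\|_2\leq C|\log\eps|^{-1/2}$. Integrating \eqref{local} in time and using Lemma \ref{lemma:decay}, we get
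\begin{equation}\label{nonconcentration}
\int_{B_\eps(x)}|F(t)|^2\leq CK^2\eps^2+C|\log\eps|^{-1/2}\leq C|\log\eps|^{-1/2}.
\end{equation}

Now let $T'<T$, and let $\Lambda$ be the maximum of $w=|F^-|$ on $S^4\times[0,T']$, attained at $(x,t)$. We may assume that $\Lambda\geq1$. On this time interval, \eqref{subsolution} implies $\p_tw\leq\Delta w+\gamma\Lambda w$. If $t\leq1/\Lambda$, then $\Lambda\leq e^\gamma K$ by the maximum principle. Otherwise, comparison with the heat equation from time $t-1/\Lambda$ gives
$$\Lambda\leq e^\gamma\int h_{1/\Lambda}(x,y)\,w(y,t-1/\Lambda)\,dV(y)\leq C|\log\eps|^{-1/4}\Lambda+C\eps^{-4}.$$
Here we used \eqref{kernelnorms} and \eqref{nonconcentration} on $B_\eps(x)$, and \eqref{kernel} on its complement. Choosing $\eps$ with $C|\log\eps|^{-1/4}\leq\frac12$ bounds $\Lambda$ independently of $T'$.
\end{proof}

\begin{lemma}\label{lemma:velocity}
For each integer $k\geq0$ and each $\tau\in(0,T)$, we have
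$$\|\p_tA\|_{H^k}\leq Ce^{-3t}\qquad(\tau\leq t<T),$$
where $C$ may also depend on $k$, $\tau$, $A_\rf$, and an upper bound for $\|a(\tau)\|_{H^k}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:bounded} and \eqref{bernstein}, every $\nabla_A^jF^+$ is bounded for $t\geq\tau$. Integration by parts gives $\|\nabla_A^jF^+\|_2^2\leq2\|\nabla_A^{j-1}F^+\|_2\|\nabla_A^{j+1}F^+\|_2$. Iterating this and using Lemma \ref{lemma:decay}, we obtain
$$\|\nabla_A^jF^+\|_2\leq C_j\|F^+\|_2^{3/4}\|\nabla_A^{4j}F^+\|_2^{1/4}\leq C_je^{-3t}.$$
By Kato's inequality, the Sobolev inequality $\|\xi\|_\infty\leq C\sum_{i\leq3}\|\nabla_A^i\xi\|_2$ holds with a constant independent of $A$. Since $\p_tA=-2D^*F^+$, it follows that $\|\nabla_A^j\p_tA\|_\infty\leq C_je^{-3t}$ for all $j$. This settles the case $k=0$.

For $k\geq1$, write $\nabla_\rf=\nabla_A+a\,\#$. Each $\nabla_\rf$-derivative of $\p_tA$ of order at most $k$ is then a sum of terms
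$$\nabla_\rf^{\ell_1}a\,\#\cdots\#\,\nabla_\rf^{\ell_n}a\,\#\,\nabla_A^j\p_tA,\qquad j+\sum_i(\ell_i+1)\leq k .$$
The embeddings $H^{k-1-\ell}\subset L^{2k/(\ell+1)}$ and H\"older's inequality give
$$\|\p_tA\|_{H^k}\leq C\left(1+\|a\|_{H^{k-1}}\right)^ke^{-3t}.$$
The statement for $k-1$, integrated in time, bounds $\|a\|_{H^{k-1}}$. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

For an integer $k\geq2$, the map $A\mapsto D_A^*F_A$ is continuous from $H^k$ to $H^{k-2}$. By an \emph{$H^k$ solution} we mean a continuous path of $H^k$ connections satisfying \eqref{ymf} in $H^{k-2}$. Such a solution is determined by its initial value, by Lemma \ref{lemma:dependence}(b) in the appendix.

\begin{thm}[Cf. Theorem \ref{thm:main}]\label{thm:general}
Let $E\to S^4$ have compact structure group, let $k\geq2$, and let $\calN^k$ be the set of $H^k$ connections on $E$ with
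\begin{equation}\label{generalthreshold}
b\|F_A^+\|_2<4\pi .
\end{equation}
Each $A_0\in\calN^k$ is the initial value of an $H^k$ solution $A(t)$ on $[0,\infty)$, which is smooth if $A_0$ is smooth. There is a connection $A(\infty)$ with $F^+_{A(\infty)}=0$ such that
\begin{equation}\label{rate}
\|A(t)-A(\infty)\|_{H^k}\leq Ce^{-3t},
\end{equation}
with $C$ locally uniform in $A_0$. The map $\calN^k\times[0,\infty]\to\calN^k$ given by $(A_0,t)\mapsto A(t)$ is continuous, fixes the anti-self-dual connections, and commutes with $H^{k+1}$ gauge transformations.
\end{thm}

\begin{proof}
First let $A_0$ be smooth, and let $[0,T)$ be the maximal interval of smooth existence. By Lemma \ref{lemma:velocity}, $A(t)$ converges in every Sobolev norm as $t\to T$. If $T$ were finite, we could continue the solution from this smooth limit. So $T=\infty$, and $F^+_{A(\infty)}=0$ by Lemma \ref{lemma:decay}.

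Next, $\calN^k$ is the union of the open sets
$$U=\left\{A_\rf+a_0:\|a_0\|_{H^k}<M,\ b\|F^+_{A_\rf+a_0}\|_2<4\pi\theta\right\},\qquad M>0,\quad0<\theta<1 .$$
Fix one of them. The following constants are uniform over all smooth $A_0\in U$. Lemma \ref{lemma:dependence}(a) provides $\tau>0$ such that $\|a(t)\|_{H^k}\leq C$ for $t\leq\tau$ and $\|F(\tau/2)\|_\infty\leq C$. Applying Lemma \ref{lemma:velocity} to the solution starting at time $\tau/2$, we get $\|\p_tA\|_{H^k}\leq Ce^{-3t}$ for $t\geq\tau$. This gives \eqref{rate}, as well as a bound on $\|a(t)\|_{H^k}$ for all time.

Because of the latter bound, Lemma \ref{lemma:dependence}(a) can be applied on successive intervals of a fixed length. For smooth $A_0,A_0'\in U$, it gives $\|A(t)-A'(t)\|_{H^k}\leq Ce^{Ct}\|A_0-A_0'\|_{H^k}$. Using this up to an arbitrary time $t_0$ and \eqref{rate} afterwards, we find
$$\sup_{0\leq t\leq\infty}\|A(t)-A'(t)\|_{H^k}\leq Ce^{Ct_0}\|A_0-A_0'\|_{H^k}+Ce^{-3t_0}.$$
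Thus $A_0\mapsto A(\cdot)\in C^0([0,\infty],H^k)$ is uniformly continuous on the smooth elements of $U$, and by density it extends continuously to $U$. The integrated form of \eqref{ymf}, the estimate \eqref{rate}, and the relations $\|F^+(t)\|_2\leq\|F^+(0)\|_2$ and $F^+_{A(\infty)}=0$ all pass to the limit. By uniqueness, the flow fixes anti-self-dual connections and commutes with gauge transformations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Orient $S^4$ so that $\kappa(E)\geq0$. By \S\ref{ss:conventions}, $\calN$ consists of the smooth elements of $\calN^k$. Theorem \ref{thm:general}, applied for every $k$, gives convergence and continuity in $C^\infty$. The homotopy is equivariant and the quotient map by the gauge group is open, so the induced homotopy on the quotient is continuous, in either the $C^\infty$ or the $H^k$ topology.
\end{proof}

\begin{rmk}\label{rmk:threshold}
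For general $G$, with $\kappa(E)\geq0$, the hypothesis of \cite[Theorem 3.7]{DW} is that $\|F_{A_0}^+\|_2^2<\mathcal E$. Here $\mathcal E$ is the infimum of $\|F_B^+\|_2^2$ over all Yang-Mills $G$-connections $B$ over $S^4$ with $F_B^+\not\equiv0$. We check that this implies \eqref{generalthreshold}, so that Theorem \ref{thm:general} contains that result.

There is nothing to prove if $b=0$. Otherwise, choose unit vectors $X,Y,Z\in\gothg$ maximizing the alternating form $\langle[X,Y],Z\rangle$. Maximality in each variable gives
$$[X,Y]=bZ,\qquad[Y,Z]=bX,\qquad[Z,X]=bY.$$
These vectors thus span a copy of $\mathfrak{su}(2)$, whose inner product is $2/b^2$ times the standard one. The corresponding homomorphism $\SU(2)\to G$ takes the basic self-dual instanton, which has $\|F^+\|_2^2=8\pi^2$, to a self-dual $G$-connection with $\|F^+\|_2^2=16\pi^2/b^2$. Hence $\mathcal E\leq16\pi^2/b^2$, as required. Equality holds by Theorem \ref{thm:inequality}, in agreement with the elliptic results of \cite{GKS,OT2}.
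\end{rmk}

\appendix

\section{Short-time dependence on the initial connection}

This appendix supplies the short-time facts used in Theorem \ref{thm:general}; no assumption on the energy is involved. Following R\aa de \cite{Rade}, as does \cite[Appendix A]{DW}, we regard the flow as a system for the pair $(a,F)$.

\begin{lemma}\label{lemma:dependence}
Let $k\geq2$.

\textup{(a)} For each $M>0$ there exist $\tau,C>0$ such that any two smooth solutions on $[0,\tau]$ with $\|a(0)\|_{H^k},\|a'(0)\|_{H^k}\leq M$ satisfy
$$\|a(t)\|_{H^k}+t^{3/4}\|F(t)\|_\infty\leq C,\qquad\|a(t)-a'(t)\|_{H^k}\leq C\|a(0)-a'(0)\|_{H^k}.$$

\textup{(b)} Two $H^k$ solutions with the same initial value coincide.
\end{lemma}

\begin{proof}
Let $L=1+\Delta_{A_\rf}$, acting on 2-forms, and let $Q(a)=L-\Delta_A$, so that
$$Q(a)F=F+\nabla_\rf a\,\#\,F+a\,\#\,\nabla_\rf F+a\,\#\,a\,\#\,F .$$
Since $k+\frac12>2$, we have $H^{k+1/2}\subset L^\infty$, and Sobolev multiplication gives
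\begin{equation}\label{products}
\|a\,\#\,F\|_{H^k}+\|Q(a)F\|_{H^{k-1}}\leq C\left(1+\|a\|_{H^k}\right)^2\|F\|_{H^{k+1/2}}.
\end{equation}
The evolution equations are $\p_tF+LF=Q(a)F$ and $\p_ta=-D_\rf^*F+a\,\#\,F$. Substituting $F=L^{-1}(Q(a)F-\p_tF)$ into the term $D_\rf^*F$ and integrating, we obtain
\begin{align}
F(t)&=e^{-tL}F(0)+\int_0^te^{-(t-s)L}Q(a)F\,ds,\label{Fequation}\\
a(t)&=a(0)+D_\rf^*L^{-1}\left(F(t)-F(0)\right)+\int_0^t\left(a\,\#\,F-D_\rf^*L^{-1}Q(a)F\right)ds.\label{aequation}
\end{align}
The operator $D_\rf^*L^{-1}$ maps $H^{k-1}$ to $H^k$. By the spectral theorem, $e^{-tL}$ is uniformly bounded on $H^{k-1}$ and maps $H^{k-1}$ to $H^{k+1/2}$ with norm at most $Ct^{-3/4}$.

(a) For $0\leq\tau\leq1$, put
$$Y(\tau)=\sup_{0\leq t\leq\tau}\left(\|a(t)\|_{H^k}+\|F(t)\|_{H^{k-1}}+t^{3/4}\|F(t)\|_{H^{k+1/2}}\right).$$
Define $Y'$ and $Z$ in the same way for $(a',F')$ and $(a-a',F-F')$, respectively. Both $\int_0^ts^{-3/4}\,ds$ and $t^{3/4}\int_0^t(t-s)^{-3/4}s^{-3/4}\,ds$ are constant multiples of $t^{1/4}$. We estimate first \eqref{Fequation} and then \eqref{aequation}, using \eqref{products} and, for differences, the multilinearity of each term. The result is
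\begin{align}
Y(\tau)&\leq CY(0)+C\tau^{1/4}\left(1+Y(\tau)\right)^3,\label{Yestimate}\\
Z(\tau)&\leq CZ(0)+C\tau^{1/4}\left(1+Y(\tau)+Y'(\tau)\right)^2Z(\tau).\label{Zestimate}
\end{align}
The curvature is a continuous quadratic map from $H^k$ to $H^{k-1}$, so $Y(0)\leq C_M$ and $Z(0)\leq C_M\|a(0)-a'(0)\|_{H^k}$. Since $Y$ is continuous in $\tau$, \eqref{Yestimate} bounds $Y(\tau)$ in terms of $M$ when $\tau$ is small in terms of $M$, and likewise $Y'(\tau)$. After decreasing $\tau$, we can absorb the last term of \eqref{Zestimate}. This proves (a).

(b) For an $H^k$ solution, $F$ belongs to $C^0_tH^1\cap C^1_tH^{-1}$ and solves the linear equation $\p_t\Omega+\Delta_A\Omega=0$. Solutions of this equation in that class are unique, because their $L^2$ norms do not increase. With $a$ held fixed, the estimates above show that the right side of \eqref{Fequation} defines a contraction on a short time interval, on continuous paths $\Omega$ in $H^{k-1}$ for which $t^{3/4}\|\Omega\|_{H^{k+1/2}}$ is bounded. Its fixed point solves the same linear equation in the same class, so it equals $F$. Hence $Y(\tau)<\infty$ for small $\tau$. Now \eqref{Zestimate} shows that two solutions which agree at one time agree for a short time afterwards. By continuity, they agree for as long as both exist.
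\end{proof}

\end{document}
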